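\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ang}{\mathrm{Ang}}

\title{Pairs of spin model subfactors via Jones projections\\ and two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two complex Hadamard matrices of the same order determine two spin model subfactors of the hyperfinite type $II_1$ factor $R$. For two members of the one-parameter family of order four, Bakshi and Guin proved that the intersection is an irreducible subfactor of index $4n$, $n\geq2$, if the parameters differ by a rational rotation, and that it has infinite index otherwise. Bakshi, Ghosh and Kumar recently proved factoriality in the irrational case. Both works analyse the finite-dimensional approximants of the intersection level by level.

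We give a short proof which treats the two cases together and computes no approximant. The intersection is irreducible because it contains all the Jones projections of the tower defining $R$. Its index is twice the order of a dihedral group, and this order is read off from one $4\times4$ matrix. The Pimsner-Popa constant, the angles and the relative entropy follow. In the irrational case we also obtain irreducibility, the Sano-Watatani angle and the exact relative entropy. The criterion for two spin model subfactors to coincide, and the case of order two, are treated by the same means.
\end{abstract}

{\bf AMS Subject Classification No.:} 46L37, 46L55, 46L10.

\tableofcontents

\section{Introduction}

\subsection{Notation}
\begin{enumerate}
\item $\Delta_n\subset M_n$ are the diagonal and the full matrix algebras, $E_{ij}$ are the matrix units, and $J_n=\frac1n\sum_{i,j}E_{ij}$. The product $A\otimes B$ is the block matrix $(a_{ij}B)$.
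\item A finite factor $M$ carries its normalized trace $\tr$. For a von Neumann subalgebra $Q$, we write $E_Q$ for the trace-preserving conditional expectation and $e_Q$ for its extension to $L^2(M)$.
\item A complex Hadamard matrix is a unitary in $M_n$ whose entries all have modulus $n^{-1/2}$.
\item $\eta(t)=-t\log t$.
\end{enumerate}

\subsection{Motivation}

Each complex Hadamard matrix $u\in M_n$ gives a \emph{spin model subfactor} $R_u$ of index $n$ in the hyperfinite $II_1$ factor $R$ \cite{JS}. As a test case for the theory of two subfactors, Bakshi and Guin \cite{BG} took up three problems about a pair $R_u,R_v\subset R$.

\begin{enumerate}[]
\item \textbf{Problem 1.} Decide when $R_u=R_v$.
\item \textbf{Problem 2.} Decide whether $R_u\cap R_v$ is a factor, and find its index.
\item \textbf{Problem 3.} Compute the Pimsner-Popa constant, the angles and the relative entropy of the pair.
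\end{enumerate}

Their principal result concerns Problem 2 in order four. The proof writes down unitaries $u_k,v_k$ describing every level of the two towers, and finds the eigenvalues of $(u_{2k}^*v_{2k})^2$ and recurrences for their multiplicities. For a rational rotation it then locates a non-degenerate commuting square and computes a relative commutant by Ocneanu compactness. For an irrational rotation it gives infinite index but leaves factoriality open. Bakshi, Ghosh and Kumar \cite{BGK} settled that point by combining the same spectral analysis with the asymptotics of a random walk.

We replace these arguments by two observations. First, the $4\times4$ matrices in question all have a constant first column. So $R_u\cap R_v$ contains $J_4$, and with it \emph{every} Jones projection of the tower $\bbc\subset\Delta_4\subset M_4\subset\cdots$. These projections have trivial relative commutant by Skau's lemma, which we prove in a few lines. Second, all the $R_u$ are fixed point algebras of involutions of one factor of index two in $R$. The product of two of these involutions multiplies one generator by a scalar and fixes the others.

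The tools have been known for a long time. Skau's lemma is in \cite[\S4.4]{GHJ}. The unitaries in our proof of it are Jones' braid generators, whose relation to commuting squares and zero-one laws is discussed in \cite{GK}. Burstein \cite{Bu} described a single spin model subfactor of order four as a group-type inclusion in the sense of \cite{BH}. Sano and Watatani \cite{SW} studied two subfactors of index two through the dihedral group. Bakshi and Guin themselves note, as a consequence of their theorem, that in the rational case $R_u\cap R_v$ is a dihedral fixed point algebra of $R_u\vee R_v$. What we add is that Skau's lemma applies to the intersection, and that the dihedral action can be written down at the outset and used to prove the theorem.

\subsection{Statement of the main results}

Write $u\sim v$ if $u^*v$ is a permutation matrix times a diagonal unitary.

\begin{thm}[\cite{BG}]\label{equal}
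For complex Hadamard matrices $u,v\in M_n$, we have $R_u=R_v$ if and only if $u\sim v$. In particular, Hadamard inequivalent matrices give distinct subfactors.
\end{thm}

\subsubsection{Matrices of order two}

Up to $\sim$, a pair with $R_u\neq R_v$ has the form
\[
u=\frac1{\sqrt2}\begin{bmatrix}1&1\\ a&-a\end{bmatrix},\qquad
v=\frac1{\sqrt2}\begin{bmatrix}1&1\\ b&-b\end{bmatrix},\qquad |a|=1,\quad b=e^{i\phi}a,\quad \phi\notin\pi\bbz .
\]

\begin{thm}[\cite{BG}]\label{two}
Let $N=R_u\cap R_v$.
\begin{enumerate}[$(i)$]
\item $N\subset R$ is a vertex model subfactor of index $4$, isomorphic to the diagonal subfactor of an outer automorphism of order two. Moreover $N'\cap R=\Delta_2$, and a unitary in $\Delta_2$ conjugates $R_u$ onto $R_v$.
\item $\Ang_R(R_u,R_v)=\{\arccos|\cos\phi|\}$, and the interior and exterior angles have cosine $\cos^2\phi$. The pair forms a commuting square exactly when $\cos\phi=0$.
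\item $\lambda(R_u,R_v)=\frac12$, $H(R|N)=\log4$, $H(R_u|N)=H(R_v|N)=\log2$, and
\[
\eta\big(\cos^2\tfrac\phi2\big)+\eta\big(\sin^2\tfrac\phi2\big)=h(R_u|R_v)\leq H(R_u|R_v)\leq\log2 .
\]
\end{enumerate}
\end{thm}

\subsubsection{Matrices of order four}

For $|a|=1$ let
\[
u(a)=\frac12\begin{bmatrix}1&1&1&1\\ 1&ia&-1&-ia\\ 1&-1&1&-1\\ 1&-ia&-1&ia\end{bmatrix}.
\]
Take $u=u(a)$ and $v=u(b)$ with $b\neq\pm a$; this includes all the pairs of order four in \cite{BG}. Put $\theta=\overline ab$. Let $m$ be the least positive even integer with $\theta^m=1$, and let $m=\infty$ if there is none. Thus $\theta^2$ has order $m/2$, and $m\geq4$. The following is the main theorem.

\begin{thm}\label{main}
The intersection $N=R_u\cap R_v$ is an irreducible subfactor of $R$, and
\[
[R:N]=2m,\qquad [R_u:N]=[R_v:N]=m/2,\qquad [R:R_u\vee R_v]=2 .
\]
Consequently $H(R|N)=\log 2m$ and $H(R_u|N)=H(R_v|N)=\log(m/2)$. If $m=\infty$, then $\lambda(R,N)=\lambda(R_u,N)=\lambda(R_v,N)=0$.
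\end{thm}

The choice $a=1$, $b=e^{\pi i/n}$ gives index $4n$, for any $n\geq2$. The next theorem answers Problem 3.

\begin{thm}\label{position}
With the same notation, the following hold.
\begin{enumerate}[$(i)$]
\item $\lambda(R_u,R_v)=\frac12$.
\item If $m<\infty$, the interior and exterior angles satisfy $\cos\alpha=\frac{m-4}{2(m-2)}$ and $\cos\beta=\frac13$. So $\alpha>\pi/3$, and $\alpha$ decreases to $\pi/3$ as $m\to\infty$.
\item The pair forms a commuting square if and only if $m=4$, that is, $b=\pm ia$. Moreover,
\[
\Ang_R(R_u,R_v)=\begin{cases}
\{\pi/2\}&\text{if }m=4,\\
\{2k\pi/m:1\leq k\leq\lfloor\frac{m-2}4\rfloor\}&\text{if }6\leq m<\infty,\\
[0,\pi/2]&\text{if }m=\infty.
\end{cases}
\]
\item $H(R_u|R_v)=h(R_u|R_v)=\log2$.
\end{enumerate}
\end{thm}

For finite $m$, both theorems are due to \cite{BG}. For $m=\infty$, that paper has the values of $\lambda$, the failure of the commuting square condition and bounds for $H(R_u|R_v)$, while factoriality is due to \cite{BGK}. The relative commutant, the angle and the entropies for $m=\infty$ answer the remaining parts of Open Problem 6 in \cite{BG}. We know of no earlier computation of them.

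\subsection{Outline of the paper}

Section \ref{S2} recalls the invariants and the general results we quote. Section \ref{S3} proves Theorem \ref{equal} and two lemmas. Sections \ref{S4} and \ref{S5} deal with orders two and four, independently of each other. The whole proof of Theorem \ref{main} consists of Lemmas \ref{skau} and \ref{grading} and Subsection \ref{S5.1}. Section \ref{S6} comments on the limits of the method.

\section{Invariants of a pair of subfactors}\label{S2}

In this section $M$ is a $II_1$ factor with subfactors $N\subset P,Q\subset M$.

\subsection{Index and the Pimsner-Popa constant}

The index is multiplicative. If $[M:N]<\infty$, the basic construction $M_1=\langle M,e_N\rangle$ is the commutant of the right action of $N$ on $L^2(M)$. It is a $II_1$ factor, $N'\cap M_1$ is finite-dimensional, and $\tr(e_P)=[M:P]^{-1}$ \cite{Jo}.

The Pimsner-Popa constant $\lambda(P,Q)$ is the largest $t$ such that $E_Q(x)\geq tx$ for all $x\in P_+$. By \cite{PP}, $\lambda(M,N)=[M:N]^{-1}$, whether or not the index is finite.

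\subsection{Angles}

The pair $P,Q$ forms a commuting square if $e_P$ and $e_Q$ commute, and then $\Ang_M(P,Q)=\{\pi/2\}$. Otherwise $\Ang_M(P,Q)$ is the spectrum of the \emph{angle operator}. This is $\arccos\sqrt{e_Pe_Qe_P}$ on $L^2(P)$, with its eigenspaces for $0$ and $\pi/2$ removed \cite{SW}.

Let $[M:N]<\infty$. The interior angle $\alpha$ of \cite{BDLR} is the angle between $e_P-e_N$ and $e_Q-e_N$ in $L^2(M_1)$. The exterior angle $\beta$ is the interior angle of the dual quadruple. If $N\subset M$ is extremal (for instance irreducible) and $\tr(e_P)=\tr(e_Q)=t$, the formulae of \cite{BDLR} read
\begin{equation}\label{angles}
\cos\alpha=\frac{\tr(e_Pe_Q)-\tr(e_N)}{t-\tr(e_N)},\qquad
\cos\beta=\frac{\tr(e_Pe_Q)-t^2}{t-t^2}.
\end{equation}

\subsection{Relative entropy}

The Connes-St{\o}rmer relative entropy \cite{CS,PP} is
\[
H(P|Q)=\sup\sum_j\big(\tr\,\eta(E_Q(x_j))-\tr\,\eta(E_P(x_j))\big),
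\]
where the supremum runs over finite families $x_j\in M_+$ with sum $1$. Requiring $x_j\in P_+$ gives Choda's variant $h(P|Q)\leq H(P|Q)$ \cite{Ch}. The quantity $H(P|Q)$ is increasing in $P$, and $\tr\circ\eta$ is subadditive on $M_+$ \cite{CS}. By \cite[\S4]{PP},
\begin{equation}\label{PPentropy}
H(M|N)=\log[M:N]
\end{equation}
if $N\subset M$ is irreducible, of any index, or extremal of finite index.

The next result is used only for Theorem \ref{position}$(iv)$.

\begin{thm}[Popa \cite{Po}]\label{masa}
An irreducible subfactor of a $II_1$ factor $M$ with separable predual contains a maximal abelian $*$-subalgebra of $M$.
\end{thm}

\section{Spin model subfactors and their Jones projections}\label{S3}

The factor $R$ is generated by the tower of basic constructions
\[
A_0=\bbc\ \subset\ A_1=\Delta_n\ \subset\ A_2=M_n\ \subset\ A_3=\Delta_n\otimes M_n\ \subset\ A_4=M_n\otimes M_n\ \subset\cdots .
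\]
Here $A_{k+1}=\langle A_k,e_k\rangle$, with $e_1=J_n$, $e_2=\sum_iE_{ii}\otimes E_{ii}$, $e_3=J_n\otimes I_n$, and so on. Write $\E_k=E_{A_k}$. The projection $e_k$ commutes with $A_{k-1}$, and
\begin{equation}\label{jones}
\E_k(e_k)=\tfrac1n,\qquad e_kye_k=\E_{k-1}(y)e_k\quad(y\in A_k).
\end{equation}
The spin model subfactor of a complex Hadamard matrix $u\in M_n$ is
\[
R_u=\big(u\Delta_nu^*\cup\{e_2,e_3,\dots\}\big)''.
\]
It is the limit of the ladder of commuting squares that starts with $(\bbc\subset\Delta_n,u\Delta_nu^*\subset M_n)$. From this standard construction \cite[Chapter 5]{JS} we need only that $R_u$ is a subfactor with $[R:R_u]=n$, and that
\begin{equation}\label{square}
E_{R_u}(M_n)=u\Delta_nu^*,\qquad E_{R_u}(d)=\tr(d)\quad(d\in\Delta_n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{equal}]
By \eqref{square}, $R_u$ determines $u\Delta_nu^*$, and the converse holds by definition. So $R_u=R_v$ if and only if $u^*v$ normalizes $\Delta_n$, which means $u\sim v$. Matrices with $u\sim v$ are Hadamard equivalent.
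\end{proof}

\begin{lmma}[Skau]\label{skau}
Let $2\leq n\leq4$ and $l\geq1$. Then $\{e_l,e_{l+1},\dots\}'\cap R=A_{l-1}$.
\end{lmma}

\begin{proof}
The inclusion $\supseteq$ is clear. As $n\leq4$, there is $c\in\bbc$ with $c+\overline c=|c|^2=n$; for $n=4$ it is $c=2$. Then $s_k=1-ce_k$ is a unitary in $A_{k+1}$. For $y\in A_k$, \eqref{jones} gives
\begin{equation}\label{step}
\E_k(s_kys_k^*)=y-\frac{c+\overline c}{n}\,y+\frac{|c|^2}{n}\,\E_{k-1}(y)=\E_{k-1}(y).
\end{equation}
Let $x\in R$ commute with $e_l,e_{l+1},\dots$, and put $x_j=\E_j(x)$. Fix $k\geq l$, and let $w_{k-1}=1$ and $w_j=s_ks_{k+1}\cdots s_j$ for $j\geq k$. Since $w_{j-1}\in A_j$, \eqref{step} shows that
\[
\E_j(w_jx_jw_j^*)=w_{j-1}x_{j-1}w_{j-1}^*\qquad(j\geq k).
\]
Applying $\E_k$, we get $\E_k(w_jx_jw_j^*)=x_{k-1}$ for all $j\geq k$, by induction on $j$. On the other hand $w_jxw_j^*=x$. Hence
\[
\|x_k-x_{k-1}\|_2=\big\|\E_k\big(w_j(x-x_j)w_j^*\big)\big\|_2\leq\|x-x_j\|_2\longrightarrow0\qquad(j\to\infty).
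\]
Thus $x_k=x_{k-1}$ for every $k\geq l$, and $x=\lim x_k=x_{l-1}$.
\end{proof}

The second lemma is the usual way of recognizing a crossed product by $\bbz_2$.

\begin{lmma}\label{grading}
Let $Q\subset R$ be a von Neumann subalgebra, and let $z\in R$ be a self-adjoint unitary with $zQz=Q$ and $E_Q(z)=0$. Then $(Q\cup\{z\})''$ is the orthogonal sum $Q\oplus Qz$. The map $x+yz\mapsto x-yz$, for $x,y\in Q$, is a trace-preserving automorphism of order two with fixed point algebra $Q$.
\end{lmma}

\begin{proof}
The hypotheses make $Q+Qz$ a $\bbz_2$-graded $*$-algebra with orthogonal summands. It is weakly closed, being the set of $w\in R$ with $w=E_Q(w)+E_Q(wz)z$. The stated map is the grading automorphism.
\end{proof}

\section{Pairs arising from matrices of order two}\label{S4}

\begin{proof}[Proof of Theorem \ref{two}]
Put $z=\diag\{1,-1\}$ and $y_a=aE_{21}+\overline aE_{12}$. Then $u\Delta_2u^*$ is spanned by $1$ and $y_a$, and $\tr(y_ay_b)=\cos\phi$. Let $T=\{e_2,e_3,\dots\}''\subset R_u\cap R_v$. Lemma \ref{skau} gives $T'\cap R=\Delta_2$. Since $R_u\cap\Delta_2=\bbc$ by \eqref{square}, $T$ is a factor.

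The self-adjoint unitary $y_a$ anticommutes with $2e_2-1=z\otimes z$ and commutes with $e_3,e_4,\dots$. So it implements an automorphism $\vartheta$ of $T$ of order two. Since $z$ commutes with $T$ and anticommutes with $y_a$, we have $E_T(y_a)=0$. For the same reason $y_a\notin T\Delta_2$, so $\vartheta$ is outer. Lemma \ref{grading} now gives
\[
R_u=T\oplus Ty_a,\qquad R=R_u\oplus R_uz .
\]
The unitaries $1,y_a,z,y_az$ normalize $T$ and form an orthonormal basis of $M_2$. Hence multiplication identifies $L^2(M_2)\otimes L^2(T)$ with $L^2(R)$ as right $T$-modules. Under this identification $e_T$, $e_{R_u}$ and $e_{R_v}$ act on the first tensor factor only, as the projections onto
\begin{equation}\label{planes}
\bbc1,\qquad \mathrm{span}\{1,y_a\},\qquad \mathrm{span}\{1,y_b\}.
\end{equation}

$(i)$ By \eqref{planes}, $N=T$ and $[R:N]=4$. Since $E_{11}RE_{11}=NE_{11}$, the matrix units of $M_2$ identify $R$ with $M_2(N)$, and $x\in N$ becomes $\diag\{x,\vartheta(x)\}$. This inclusion is extremal, since $E_{11}$ and $E_{22}$ have trace $\frac12$ and local index $1$. The unitary $d=\diag\{1,e^{i\phi}\}$ satisfies $dy_ad^*=y_b$, so $dR_ud^*=R_v$.

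The algebra $B=\{e_2,e_3\}''$ is a copy of $M_2$, and it is orthogonal to $A_2$ because $B\subset T$. So $(\bbc\subset A_2,B\subset A_4)$ is a vertex model commuting square. The Jones projections of $A_2\subset A_4\subset A_6\subset\cdots$ are $2e_{2k}e_{2k-1}e_{2k+1}e_{2k}$ for $k\geq2$, and they lie in $N$. Thus the vertex model subfactor is contained in $N$, and equals $N$ since both have index $4$.

$(ii)$ The two planes in \eqref{planes} meet at the angle $\arccos|\cos\phi|$, and $\tr(e_{R_u}e_{R_v})=\frac14(1+\cos^2\phi)$. Now use \eqref{angles} with $t=\frac12$.

$(iii)$ We have $\lambda(R_u,R_v)\geq\lambda(R,R_v)=\frac12$. For $q=\frac12(1+y_a)$, the matrix
\[
E_{R_v}(q)-tq=\tfrac12\big(1-t+\cos\phi\;y_b-ty_a\big)
\]
has determinant $\frac14(1-2t)\sin^2\phi$, which is negative for $t>\frac12$. So $\lambda(R_u,R_v)=\frac12$.

Formula \eqref{PPentropy} gives the entropies relative to $N$, and $H(R_u|R_v)\leq H(R|R_v)=\log2$. Finally, let $r=\cos^2\frac\phi2$. Checking on $N$ and on $Ny_a$, we find
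\[
E_{R_v}(x)=d\big(rx+(1-r)zxz\big)d^*\qquad(x\in R_u).
\]
For $x\geq0$, subadditivity gives $\tr\,\eta(E_{R_v}(x))-\tr\,\eta(x)\leq\big(\eta(r)+\eta(1-r)\big)\tr(x)$; compare \cite{Ch}. Equality holds for $x=q$ and $x=1-q$, because $zqz=1-q$. Hence $h(R_u|R_v)=\eta(r)+\eta(1-r)$.
\end{proof}

\section{Pairs arising from matrices of order four}\label{S5}

\subsection{Irreducibility and index of the intersection}\label{S5.1}

In $M_4=M_2\otimes M_2$, put
\[
z=\diag\{1,-1,1,-1\},\qquad f=i\,(I_2-J_2)\otimes E_{21}.
\]
The first and third columns of $u(a)$ are $\frac12(1,1)\otimes(1,\pm1)$. The second and fourth are $\frac12(1,-1)\otimes(1,\pm ia)$. Let $p_1,\dots,p_4$ be the projections onto the four columns. Then $p_1=J_4=e_1$ and $p_3$ do not depend on $a$, while
\[
y_a:=p_2-p_4=af+\overline af^*.
\]
Therefore
\begin{equation}\label{generators}
R_{u(a)}=(S\cup\{y_a\})'',\qquad\text{where } S=\{p_3,e_1,e_2,e_3,\dots\}.
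\end{equation}
Define $P=(S\cup\{z,f,f^*\})''$. This algebra does not depend on $a$.

\begin{lmma}\label{involution}
For each $a$ we have $P=R_{u(a)}\oplus R_{u(a)}z$. There is a trace-preserving automorphism $\sigma_a$ of $P$ of order two, with fixed point algebra $R_{u(a)}$, such that
\[
\sigma_a(z)=-z,\qquad \sigma_a(f)=\overline a^{\,2}f^*.
\]
\end{lmma}

\begin{proof}
Since $fz=f$ and $f^*z=-f^*$, we have
\begin{equation}\label{f}
y_a+y_az=2af,\qquad y_a-y_az=2\overline af^*.
\end{equation}
So $R_{u(a)}$ and $z$ generate $P$. The matrix $z$ permutes the columns of $u(a)$, and it commutes with $e_2,e_3,\dots$ because it lies in $A_1$. Thus it normalizes $R_{u(a)}$. Also $E_{R_{u(a)}}(z)=\tr(z)=0$ by \eqref{square}. Lemma \ref{grading} now gives the decomposition and the automorphism, and \eqref{f} gives $\sigma_a(af)=\overline af^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
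\textbf{Step 1: Irreducibility.} By \eqref{generators}, $N$ contains $e_1,e_2,\dots$. Hence $N'\cap R=\bbc$ by Lemma \ref{skau}. In particular $N$ and $P$ are $II_1$ factors. Lemma \ref{involution} gives $[P:R_u]=2$, and so $[R:P]=2$.

\smallskip
\textbf{Step 2: The dihedral group.} Let $G\subset\mathrm{Aut}(P)$ be generated by $\sigma_a$ and $\sigma_b$. Its fixed point algebra is $R_u\cap R_v=N$. The automorphism $\gamma=\sigma_b\sigma_a$ fixes $z$ and every element of $S$, and
\begin{equation}\label{rotation}
\gamma(f)=\overline a^{\,2}\sigma_b(f)^*=\theta^2f .
\end{equation}
So $\gamma$ has the same order as $\theta^2$, namely $m/2\geq2$. Therefore $G$ is dihedral of order $m$. In particular $\sigma_a\neq\sigma_b$, so $R_u\neq R_v$. As both have index two in $P$, we get $R_u\vee R_v=P$.

\smallskip
\textbf{Step 3: The index.} We show that $[R:N]=2|G|$. For finite $G$ this is the classical index formula for fixed point algebras; the following argument covers infinite $G$ too.

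If $G$ is finite, then $E_N(x)=|G|^{-1}\sum_gg(x)\geq|G|^{-1}x$ for $x\in P_+$, so $[R:N]<\infty$. Conversely, suppose that $[R:N]<\infty$. For $g\in G$ let $U_g$ be the extension of $g\circ E_P$ to $L^2(R)$. It is an $N$-bimodule map, so it lies in the finite-dimensional algebra $N'\cap\langle R,e_N\rangle$. By Step 1, $E_R(U_g)$ is the scalar $\tr(U_g)$. Applying $E_R$ to the relation $U_gx=g(x)U_g$ gives $\tr(U_g)(x-g(x))=0$ for all $x\in P$. Hence
\begin{equation}\label{traces}
\tr(U_g)=0\quad(g\neq1),\qquad \tr(U_1)=\tr(e_P)=\tfrac12 .
\end{equation}
Since $U_g^*U_{g'}=U_{g^{-1}g'}$, the $U_g$ are nonzero and mutually orthogonal for the trace. So $G$ is finite. Taking the trace of $e_N=|G|^{-1}\sum_gU_g$ now gives $[R:N]=2|G|$.

Thus $[R:N]=2m$ in all cases, and $[R_u:N]=[R_v:N]=m/2$. The statements about $H$ and $\lambda$ follow from \eqref{PPentropy} and the equality of $\lambda^{-1}$ with the index.
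\end{proof}

\subsection{The Pimsner-Popa constant and the angles}

We keep the notation above. On $P$ we have
\begin{equation}\label{expect}
E_{R_u}=\tfrac12(\mathrm{id}+\sigma_a),\qquad E_{R_v}=\tfrac12(\mathrm{id}+\sigma_b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{position}$(i)$--$(iii)$]
$(i)$ By \eqref{expect}, $\lambda(R_u,R_v)\geq\frac12$. Choose a projection $q\in R_u\setminus R_v$, and suppose that $E_{R_v}(q)\geq tq$ with $t>\frac12$. Then $\sigma_b(q)\geq(2t-1)q$, which forces $\sigma_b(q)\geq q$. These projections have the same trace, so $\sigma_b(q)=q$. This contradicts $q\notin R_v$.

$(ii)$ By \eqref{expect} and \eqref{traces},
\[
\tr(e_{R_u}e_{R_v})=\tfrac14\tr\big(U_1+U_{\sigma_a}+U_{\sigma_b}+U_{\sigma_a\sigma_b}\big)=\tfrac18 .
\]
Substitute this in \eqref{angles}, with $t=\frac14$ and $\tr(e_N)=\frac1{2m}$.

$(iii)$ Both expectations factor through $E_P$. By \eqref{expect} they commute exactly when $\sigma_a$ and $\sigma_b$ do, that is, when $\gamma^2=\mathrm{id}$. This means $m=4$.

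Let $\Gamma$ be the group generated by $\theta^2$, and put $P_t=\{x\in P:\gamma(x)=tx\}$ for $t\in\Gamma$. By Step 2, every word in the generators of $P$ lies in some $P_t$. So these spaces span a dense subspace of $L^2(P)$.

Each $P_t$ is nonzero. Indeed, the supremum of the range projections of $wf$, over all unitaries $w\in N$, is a nonzero projection in $N'\cap R$, and so it is $1$. Hence $0\neq x\in P_t$ implies $\{0\}\neq xNf\subset P_{\theta^2t}$. Starting from $1\in P_1$ and using $P_t^*=P_{\overline t}$, we reach all of $\Gamma$.

For $x\in R_u$ we have $\sigma_b(x)=\gamma(x)$, so \eqref{expect} gives
\[
E_{R_u}E_{R_v}(x)=\tfrac14\big(2x+\gamma(x)+\gamma^{-1}(x)\big).
\]
Since $\sigma_a\gamma\sigma_a=\gamma^{-1}$, we have $\sigma_a(P_t)=P_{\overline t}$. So $E_{R_u}(P_t)$ is contained in $P_t+P_{\overline t}$, and it is nonzero when $t\neq\pm1$. For $t=e^{2i\psi}$, the operator $e_{R_u}e_{R_v}e_{R_u}$ acts on this space as the scalar $\frac14(2+t+\overline t)=\cos^2\psi$. The spaces $E_{R_u}(P_t)$ span a dense subspace of $L^2(R_u)$. Therefore the angle operator is diagonalizable, and its set of eigenvalues is
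\[
\{\psi\in(0,\pi/2):e^{2i\psi}\in\Gamma\}.
\]
For finite $m$ these are the numbers $2k\pi/m$ with $0<4k\leq m-2$. For $m=\infty$ they are dense in $[0,\pi/2]$.
\end{proof}

\subsection{Connes-St{\o}rmer relative entropy}

We look for projections in $R_u$ that are almost orthogonal to their images under $\sigma_b$. The use of a trivial relative commutant to produce suitable partitions of unity goes back to \cite{PP}.

\begin{proof}[Proof of Theorem \ref{position}$(iv)$]
By \eqref{PPentropy}, $h(R_u|R_v)\leq H(R_u|R_v)\leq H(P|R_v)=\log2$. It remains to show that $h(R_u|R_v)\geq\log2$.

Form the crossed product $M=P\rtimes_{\sigma_b}\bbz_2=P\oplus PV$, where the self-adjoint unitary $V$ implements $\sigma_b$. Suppose that $x+yV$ commutes with $R_u$. Since $V$ commutes with $N$, both $x$ and $y$ lie in $N'\cap P=\bbc$. Since $V$ does not commute with $R_u$, we get $y=0$. So $R_u'\cap M=\bbc$, and by Theorem \ref{masa}, $R_u$ contains a maximal abelian $*$-subalgebra $D$ of $M$.

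As the finite partitions of unity $\{q_j\}$ by projections of $D$ are refined, $\sum_jq_jVq_j$ converges in $L^2$ to $E_{D'\cap M}(V)=E_D(V)=0$. Given $\varepsilon>0$, we may therefore choose $\{q_j\}$ with
\[
\sum_j\tr\big(q_j\sigma_b(q_j)\big)=\Big\|\sum_jq_jVq_j\Big\|_2^2<\varepsilon .
\]
From $\log t\leq t-1$ we get $\eta(t/2)\geq\frac t2\log2+\frac12(t-t^2)$ for $t\geq0$. Apply this to the operator $q_j+\sigma_b(q_j)=2E_{R_v}(q_j)$ and take the trace:
\[
\tr\,\eta\big(E_{R_v}(q_j)\big)\geq\tr(q_j)\log2-\tr\big(q_j\sigma_b(q_j)\big).
\]
Since $\eta(q_j)=0$, summing over $j$ gives $h(R_u|R_v)\geq\log2-\varepsilon$.
\end{proof}

\section{Concluding remarks and open questions}\label{S6}

The difference between orders two and four comes down to one Jones projection. In order two the intersection is generated by $e_2,e_3,\dots$, and its relative commutant is $A_1=\Delta_2$. For the family $u(a)$ the intersection also contains $e_1$, and the relative commutant drops to $A_0=\bbc$.

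The method has a definite limit. The scalar $c$ in the proof of Lemma \ref{skau} exists only for $n\leq4$, so our argument does not address the following question.

\smallskip
\noindent\textbf{Question.} Let $u,v$ be complex Hadamard matrices of order $n\geq5$ with a common column. When is $R_u\cap R_v$ irreducible in $R$?

\smallskip
We have also not computed the principal graphs of the subfactors in Theorem \ref{main}, which are asked for in \cite{BG}, or the exact value of $H(R_u|R_v)$ for a general pair of order two.

\end{document}
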